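\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs,hyperref}
\usepackage[shortlabels]{enumitem}
\usepackage{algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\poly}{\operatorname{poly}}

\title{The Complexity of Randomized Selection under Uncertainty:\\ An Equivalence with Linear Programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A funder must choose $k$ of $n$ proposals and knows only an interval for the quality of each. Goldberg, Fanti and Shah proposed the lottery that maximizes the worst-case expected number of true top-$k$ proposals selected, and showed that the ellipsoid method approximates it in polynomial time. We show that computing this lottery has the same complexity exponent as sparse linear programming. Let $\kappa=\min\{k,n-k\}$. First, we replace their exponentially large linear program by one of size $\kappa^{1+o(1)}$. This gives an $\epsilon$-optimal lottery in expected time $O(n\log n)+\kappa^{\omega+o(1)}\log(n/\epsilon)$, where $\omega$ is the matrix multiplication exponent. Second, we encode an arbitrary linear program in a nearly linear number of intervals. A polynomial speedup for either problem therefore gives the same speedup for the other. The encoding also shows that the problem is P-complete, and that writing down an exactly optimal lottery can take $\Omega(n^2)$ bits.
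\end{abstract}

\section{Introduction}

Several funding agencies now award part of their budget by lottery, on the grounds that peer review cannot reliably separate proposals of similar quality~\cite{heyard}. Goldberg, Fanti and Shah~\cite{gfs} turned this reasoning into an optimization problem. Each proposal has an interval of possible qualities, and an adversary may pick any ranking consistent with the intervals. The funder chooses selection probabilities to maximize the expected number of top-$k$ proposals that it funds. Their method, MERIT, solves the resulting linear program (LP), which has exponentially many constraints. Their main theorem states that accuracy $\epsilon$ can be reached in time polynomial in $n$ and $\log(1/\epsilon)$.

The input is only a list of intervals, so one might hope that sorting followed by a greedy pass finds the optimum. We ask: \emph{How hard is it to compute the optimal lottery?} Writing $\kappa=\min\{k,n-k\}$, our \textbf{key contributions} are as follows.

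\begin{enumerate}[leftmargin=*]
\item \emph{A faster algorithm for every budget:} We give an exact LP formulation of size $\kappa^{1+o(1)}$ (Theorem~\ref{thm:formulation}). It yields an $\epsilon$-optimal lottery in expected time $O(n\log n)+\kappa^{\omega+o(1)}\log(n/\epsilon)$ (Theorem~\ref{thm:main}). With the recent bound $\omega\le 9/4$~\cite{omega}, the exponent is at most $2.25$. The best exponent we can obtain from the separation oracle of~\cite{gfs} with known methods is $3$.
\item \emph{A matching converse:} Every sparse LP can be encoded in a nearly linear number of intervals (Theorem~\ref{thm:universal}). Hence the two problems have the same optimal exponent (Theorem~\ref{thm:equiv}), and our algorithm cannot be improved by a polynomial factor without improving general sparse linear programming.
\item \emph{Limits on exact computation:} There are instances on which every optimal vector of probabilities needs $\Omega(n^2)$ bits, so no algorithm writes down exact solutions in nearly linear time. Computing the optimal value is P-complete (Corollary~\ref{cor:exact}). In contrast, error $\delta\kappa$ is achievable in time $O(n\log n)$ for any fixed $\delta>0$ (Proposition~\ref{prop:low}).
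\end{enumerate}

Section~\ref{sec:background} reviews existing algorithms and outlines our approach, and Section~\ref{sec:problem} defines the problem. Section~\ref{sec:algorithm} gives the algorithm and Section~\ref{sec:equiv} the converse. Sections~\ref{sec:related} and~\ref{sec:discussion} cover related work and limitations. All proofs appear in Appendix~\ref{app:proofs}.

\section{Background and Approach}\label{sec:background}

\subsection{Existing Algorithms}

The algorithm of~\cite{gfs} runs the ellipsoid method with a separation oracle that takes time $O(n\max\{k,\log n\})$. That paper also gives a cutting plane method that works well in experiments but has no polynomial guarantee, and shows that $O(k)$ variables suffice after merging equivalent proposals. Combining these ingredients with the cutting plane method of Jiang, Lee, Song and Wong~\cite{jlsw} gives time $n+\kappa^3$, up to logarithmic factors. We take this as the bound to beat. We know of no earlier hardness result for the problem.

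\subsection{Our Approach}

Every possible top-$k$ set is separated from its complement by a quality threshold. Both of our results come from following this threshold as it rises.

For the algorithm, we express the adversary's best response at each threshold through a sum $\sum_i(\lambda-p_i)^+$. Writing out all of these sums takes about $\kappa^2$ variables. However, the relevant values of $\lambda$ increase with the threshold, and we show that the sums can then share almost all of their variables.

For the converse, we build an adversary who picks the threshold at random and makes the funder indifferent among most proposals. An optimal lottery must then do equally well at every threshold. This gives a system of conservation laws, in which the probability of one proposal can appear three times. We show that such systems encode every LP.

\section{Problem Formulation}\label{sec:problem}

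We use the model of~\cite{gfs}. Proposal $i\in[n]$ has an interval $[\ell_i,u_i]$, and the budget satisfies $1\le k<n$. A \emph{lottery} is a vector $p\in[0,1]^n$ with $\sum_ip_i=k$. Systematic sampling~\cite{madow} draws a set of size $k$ with these marginals in linear time. We write $p(T)=\sum_{i\in T}p_i$ and $x^+=\max\{x,0\}$.

\paragraph{Ex ante optimality}
A ranking is consistent with the intervals if it places $i$ ahead of $j$ whenever $\ell_i>u_j$. Call $T$ \emph{feasible} if it is the top-$k$ set of such a ranking. Equivalently,
\begin{equation}\label{eq:feasible}
|T|=k\qquad\text{and}\qquad \max_{j\notin T}\ell_j\le\min_{i\in T}u_i .
\end{equation}
The funder's problem is to attain
\[
\OPT=\max_p\val(p),\qquad\text{where}\quad \val(p)=\min_{T\text{ feasible}}p(T).
\]
A lottery is \emph{$\epsilon$-optimal} if $\val(p)\ge\OPT-\epsilon$. The function $\val$ is concave and $1$-Lipschitz in the $\ell_1$ norm.

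The problem has a \emph{reflection symmetry}. If we replace every interval by $[-u_i,-\ell_i]$ and $k$ by $n-k$, the feasible sets are replaced by their complements, and the lottery $\mathbf 1-p$ has value $\val(p)+n-2k$.

\paragraph{Ex post validity}
We call $p$ \emph{ex post valid} if $\ell_a>u_b$ implies $p_a=1$ or $p_b=0$. Such a lottery never funds a proposal while rejecting one strictly above it.

\paragraph{Conventions}
Time counts arithmetic operations and comparisons. The \emph{size} of a linear system is its total number of variables, constraints and nonzero coefficients. A point is \emph{$\eta$-feasible} if it violates each constraint by at most $\eta$. Logarithms in asymptotic bounds are taken to be at least $1$.

\section{Efficient Algorithm}\label{sec:algorithm}

\begin{theorem}[Matrix multiplication time]\label{thm:main}
For $\epsilon\in(0,1)$, an $\epsilon$-optimal and ex post valid lottery can be computed in expected time
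\[
O(n\log n)+\kappa^{\omega+o(1)}\log(n/\epsilon),
\]
and deterministically in time $O(n\log n+\kappa^{2.38}\log(n/\epsilon))$.
\end{theorem}

By reflection we may assume $k=\kappa$. Theorem~\ref{thm:main} follows by running a general LP solver on the following formulation.

\begin{theorem}[Almost linear formulation]\label{thm:formulation}
In time $O(n\log n)+k^{1+o(1)}$ one can construct an LP of size $k\cdot2^{O(\sqrt{\log k})}$ with optimal value $\OPT$. Its variables are nonnegative, and its data and upper bounds are integers of magnitude $\poly(n)$. Any $\eta$-feasible point with objective at least $\OPT-\eta$ can be converted into a $\poly(n)\eta$-optimal lottery in time $O(n)$.
\end{theorem}

\subsection{Thresholds}

Sort the proposals so that $\ell_1\ge\dots\ge\ell_n$. For $r\in[k]$ define
\[
H_r=\{1,\dots,k-r\},\qquad C_r=\{i>k-r:\ u_i\ge\ell_{k-r+1}\},
\]
and let $r^*$ be the largest $r$ with $|C_r|\ge r$. Part (a) below is essentially the decomposition behind the oracle of~\cite{gfs}. The monotonicity in part (b) is what allows a small formulation.

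\begin{lemma}[Threshold form]\label{lem:threshold}\leavevmode
\begin{enumerate}[(a),leftmargin=*]
\item The feasible sets are the sets $H_r\cup X$ with $r\in[r^*]$, $X\subseteq C_r$ and $|X|=r$.
\item For every lottery $p$,
\[
\val(p)=\min_{r\in[r^*]}\Big\{p(H_r)+\max_{\lambda\in\R}\Big[r\lambda-\sum_{i\in C_r}(\lambda-p_i)^+\Big]\Big\},
\]
and the inner maxima are attained at points $0\le\lambda_1\le\dots\le\lambda_{r^*}\le1$.
\end{enumerate}
\end{lemma}

\subsection{Sharing Variables across Thresholds}

The usual description of $q$ sums of the form $\sum_{i\le N}(\lambda_t-y_i)^+$ uses $qN$ auxiliary variables. The main technical step of the algorithm reduces this to $(q+N)^{1+o(1)}$.

\begin{lemma}[Shortfall sums]\label{lem:shortfall}
Let $q,N\ge1$ and $m_0=q+N$. There is an explicit linear system of size $m_0\cdot2^{O(\sqrt{\log m_0})}$, in variables $\lambda,g\in\R^q$, $y\in\R^N$ and auxiliary variables, with integer data of magnitude $\poly(m_0)$, such that:
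\begin{enumerate}[(a),leftmargin=*]
\item If $0\le\lambda_1\le\dots\le\lambda_q\le1$ and $y\in[0,1]^N$, there is a solution with $g_t=\sum_i(\lambda_t-y_i)^+$ for all $t$ and with all variables in $[0,\poly(m_0)]$.
\item Every $\eta$-feasible point satisfies $g_t\ge\sum_i(\lambda_t-y_i)^+-\poly(m_0)\eta$ for all $t$.
\end{enumerate}
\end{lemma}

The proof sorts $y$ and cuts each of the two sorted lists into $G$ pieces. This gives $G^2$ subproblems, one for each pair of pieces. Subproblems that lie far apart on the same antidiagonal can be added together and treated as one, so only $O(G)$ recursive calls are needed.

\subsection{Enforcing Ex Post Validity}

Ex post validity is obtained in~\cite{gfs} by moving probability upwards, in time $O(n^2)$. This would exceed our time bound for small $\kappa$, so we schedule the same moves more carefully.

\begin{lemma}[Post-processing]\label{lem:post}
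Any lottery can be made ex post valid in time $O(n\log n)$ without decreasing its value.
\end{lemma}

\subsection{Full Algorithm}

For each $i$, the set $J_i=\{r\in[r^*]:i\in C_r\}$ is an interval of integers, and for $i>k$ it is a prefix of $[r^*]$. Let each $i\le k$ form its own class, numbered $i$, and group the other proposals into classes according to $J_i$. There are at most $2k+1$ classes. Class $c$ has $n_c$ members, an interval $J_c$, and a weight $w_c=\min\{n_c,k\}$.

Split each $J_c$ into $O(\log k)$ disjoint dyadic intervals. For a dyadic interval $D$ and a bit position $e$, let $L_{D,e}$ be the set of classes $c$ such that $D$ is a part of $J_c$ and $2^e$ occurs in the binary expansion of $w_c$. Using only the pairs $(D,e)$ with $L_{D,e}\ne\emptyset$, we form the program
\begin{equation}\label{eq:LP}
\begin{aligned}
\max\quad&v\\
\text{s.t.}\quad&\textstyle\sum_cn_cy_c=k,\qquad 0\le y_c\le1,\qquad 0\le\lambda_1\le\dots\le\lambda_{r^*}\le1,\\
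&P_0=0,\qquad P_j=P_{j-1}+y_j\quad(j\in[k]),\\
&v\le P_{k-r}+r\lambda_r-\textstyle\sum_{(D,e):\,r\in D}2^eg^{D,e}_r\quad(r\in[r^*]),\\
&\big((\lambda_r)_{r\in D},\,g^{D,e},\,(y_c)_{c\in L_{D,e}}\big)\text{ satisfies the system of Lemma~\ref{lem:shortfall}, for each }(D,e).
\end{aligned}
\end{equation}

\begin{algorithm}[ht]
\caption{Optimal Lottery}\label{alg:full}
\begin{algorithmic}[1]
\Statex \textbf{Input:} Intervals $[\ell_i,u_i]$, budget $k$, accuracy $\epsilon$
\Statex \textbf{Output:} An $\epsilon$-optimal, ex post valid lottery
\State If $k>n/2$, reflect the instance.
\State Build LP~\eqref{eq:LP} and solve it to accuracy $\epsilon/\poly(n)$.
\State Give each member of class $c$ probability $y_c$, clip to $[0,1]$, and restore the sum to $k$.
\State Undo any reflection and apply Lemma~\ref{lem:post}.
\end{algorithmic}
\end{algorithm}

\section{Equivalence with Linear Programming}\label{sec:equiv}

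Algorithm~\ref{alg:full} calls a general LP solver. We now show that any high-accuracy algorithm for the problem is itself such a solver.

\subsection{Encoding Linear Programs by Intervals}

For an integer matrix $A$ with $N$ columns and an integer vector $b$, let
\[
F(A,b)=\Big\{x\in\R^N:\ x\ge0,\ \sum_jx_j\le1,\ Ax=b\Big\}.
\]
The \emph{unary size} $s$ of this system is its number of rows and columns plus the sum of the absolute values of all entries of $A$ and $b$.

\begin{theorem}[Universality]\label{thm:universal}
Given $(A,b)$ of unary size $s$, one can construct in time $O(s)$ an instance with $n=2k=O(s)$ and endpoints of $O(\log s)$ bits, a number $v_0$, and an affine map $\Phi:\R^n\to\R^N$ with $O(s)$ terms, such that:
\begin{enumerate}[(a),leftmargin=*]
\item $\OPT\le v_0$, with equality if and only if $F(A,b)\ne\emptyset$.
\item If $\val(p)\ge v_0-\epsilon$, then $\Phi(p)$ is $\poly(s)\epsilon$-feasible for $F(A,b)$.
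\item If $F(A,b)\neq\emptyset$, then $\Phi$ maps the set of optimal lotteries onto $F(A,b)$.
\end{enumerate}
\end{theorem}

In the construction, the adversary's threshold sweeps across $(-7,7)$. A proposal that carries a variable leaves the top $k$ at $\ell$, returns at $\ell+u$, and leaves again at $u$. It therefore spends exactly half of the sweep in the top $k$, wherever its endpoints are. This leaves us free to place the endpoints so that the conservation laws reproduce $Ax=b$.

\subsection{Consequences}

An \emph{$(N,L)$-program} is a feasible LP $\max\{c^\top x:Ax\le b,\ 0\le x\le2^L\}$ of size $N$ with integer data of magnitude at most $2^L$. To \emph{solve} it is to find a $2^{-L}$-feasible point whose objective is at least the optimum minus $2^{-L}$.

\begin{theorem}[Equivalence]\label{thm:equiv}
For every $\theta\ge1$, the following are equivalent:
\begin{enumerate}[(i),leftmargin=*]
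\item $(N,L)$-programs can be solved in time $N^{\theta+o(1)}L^{O(1)}$.
\item For all $n$ and $k$, an $\epsilon$-optimal lottery can be found in time $(n+\kappa^{\theta+o(1)})\log^{O(1)}(n/\epsilon)$.
\item For $n=2k$, an $\epsilon$-optimal lottery can be found in time $n^{\theta+o(1)}\log^{O(1)}(n/\epsilon)$.
\end{enumerate}
\end{theorem}

The reductions are deterministic, so the theorem holds for both deterministic and randomized algorithms. The hardness is not special to $n=2k$. We can pad an instance with proposals strictly above or strictly below all the others, and an ex post valid lottery gives these probability $1$ and $0$, respectively. Thus for every $n$ and $k$ the problem contains all systems of unary size up to a constant multiple of $\kappa$.

\begin{corollary}[Exact computation]\label{cor:exact}\leavevmode
\begin{enumerate}[(a),leftmargin=*]
\item There are arbitrarily large instances, with endpoints of $O(\log n)$ bits, on which the denominators of every rational optimal lottery have $\Omega(n^2)$ bits in total.
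\item Given an instance and a rational number $v$, deciding whether $\OPT\ge v$ is P-complete under logarithmic-space reductions.
\end{enumerate}
\end{corollary}

These barriers disappear when the accuracy is low.

\begin{proposition}[Low accuracy]\label{prop:low}
For $\delta\in(0,1)$, a $\delta\kappa$-optimal and ex post valid lottery can be computed in time $O(n\log n)+\poly(1/\delta)\log n$.
\end{proposition}

\section{Related Work}\label{sec:related}

\paragraph{Partial Lotteries}
The model, the decomposition by thresholds, the merging of equivalent proposals and the upward transfer of probability are all from~\cite{gfs}. The same authors later studied lotteries that vary smoothly with review scores~\cite{smooth}, which is a different objective.

\paragraph{Small Formulations}
The formula in Lemma~\ref{lem:threshold}(b) for a sum of smallest entries is standard~\cite{ot}. Shortfall sums also arise in optimization under stochastic dominance, where the standard formulations have quadratically many variables~\cite{dr,luedtke}. We sort inside an LP using the sorting network technique of Goemans~\cite{goemans}. Our grouping of subproblems by antidiagonals resembles Toom--Cook multiplication. We are not aware of an earlier version of Lemma~\ref{lem:shortfall}.

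\paragraph{Problems as Hard as Linear Programming}
Itai~\cite{itai} reduced linear programming to two-commodity flow, and Ding, Kyng and Zhang~\cite{dkz} made the reduction nearly linear. De Loera and Onn~\cite{do} proved universality for three-way transportation polytopes, and Pr\r{u}\v{s}a and Werner~\cite{pw} proved similar results for several LP relaxations. We follow this line of work, and our normalization of coefficients by repeated doubling is standard there. The encoding by intervals is new.

\section{Discussion}\label{sec:discussion}

Computing the maximin lottery to high accuracy costs, up to subpolynomial factors, as much as sorting the intervals and solving one sparse LP of size $\kappa$.

\paragraph{Limitations.}
Theorem~\ref{thm:equiv} shows that two exponents are equal, but their common value is unknown. Our only unconditional superlinear lower bound, Corollary~\ref{cor:exact}(a), concerns the length of an exact output written as fractions. The exponent $9/4$ relies on the recent preprints~\cite{jkz,omega}; none of the reductions does, and neither does the deterministic bound. We have not implemented the algorithm and make no claim about its speed in practice.

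\paragraph{Future work.}
It would be interesting to replace the factor $2^{O(\sqrt{\log k})}$ in Theorem~\ref{thm:formulation} by a polylogarithmic one. The question in~\cite{gfs} about other positional scoring rules, such as the Borda count, is not addressed here.

\appendix
\section*{Appendix}
\section{Proofs}\label{app:proofs}

\subsection{Threshold form (Lemma~\ref{lem:threshold})}

\begin{proof}
We have $k\in C_1$, so $r^*$ exists. Also
\begin{equation}\label{eq:nested}
C_{r+1}\subseteq C_r\cup\{k-r\},
\end{equation}
so $|C_r|\ge r$ for all $r\le r^*$.

(a) Every member of $H_r\cup X$ has $u\ge\ell_{k-r+1}$, and every nonmember has $\ell\le\ell_{k-r+1}$. So the set is feasible. Conversely, let $T$ be feasible. If $T=[k]$, take $r=1$. Otherwise write the first index missing from $T$ as $k-r+1$. Then $H_r\subseteq T$, and $T\setminus H_r\subseteq C_r$ by~\eqref{eq:feasible}.

(b) If $X\subseteq C_r$ and $|X|=r$, then for every $\lambda$,
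\[
p(X)=r\lambda-\sum_{i\in X}(\lambda-p_i)\ge r\lambda-\sum_{i\in C_r}(\lambda-p_i)^+.
\]
Equality holds when $X$ consists of the $r$ smallest entries of $p$ on $C_r$ and $\lambda=\lambda_r$ is the $r$-th smallest. At least $r+1$ members of $C_{r+1}$ have $p_i\le\lambda_{r+1}$. By~\eqref{eq:nested}, at least $r$ of them are in $C_r$, so $\lambda_r\le\lambda_{r+1}$.
\end{proof}

\subsection{Shortfall sums (Lemma~\ref{lem:shortfall})}

We first construct a cone. Fix an integer $G\ge2$, and let $m$ be a power of $G$. Consider triples $z=(\alpha,\beta,\gamma)$ of vectors indexed by $\{0,\dots,m-1\}$. An \emph{atom} is a triple $(\mathbf e_s,\mathbf e_h,h\mathbf e_s)$, where $\mathbf e_s$ is a unit vector. For $0\le t,j<m$ define the linear function
\[
S_{t,j}(z)=\sum_{s\le t}(\gamma_s-j\alpha_s)+\sum_h(j-h)^+\beta_h .
\]
Let $\mathcal B_m$ be the cone given by
\[
\alpha,\beta\ge0,\qquad 0\le\gamma_s\le(m-1)\alpha_s,\qquad \sum_s\alpha_s=\sum_h\beta_h,\qquad\sum_s\gamma_s=\sum_hh\beta_h .
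\]
It contains every atom.

Set $\mathcal Q_1=\mathcal B_1$. For $m=GM$, partition the \emph{blocks} $(a,b)\in\{0,\dots,G-1\}^2$ into at most $4G$ \emph{groups}, according to the value of $a+b$ and the parity of $b$. Put $z\in\mathcal Q_m$ if there are triples $z^{ab}\in\mathcal B_M$ such that
\begin{equation}\label{eq:link}
\alpha_{aM+s}=\sum_b\alpha^{ab}_s,\qquad\beta_{bM+h}=\sum_a\beta^{ab}_h,\qquad\gamma_{aM+s}=\sum_b\big(\gamma^{ab}_s+bM\alpha^{ab}_s\big),
\end{equation}
and $z^\Gamma:=\sum_{(a,b)\in\Gamma}z^{ab}$ lies in $\mathcal Q_M$ for every group $\Gamma$.

\begin{lemma}[The cone $\mathcal Q_m$]\label{lem:cone}
For $m=G^d$, the system defining $\mathcal Q_m$ has size $O(4^dGm)$. Every convex combination of atoms satisfies it, with all variables in $[0,m]$. Every $\eta$-feasible point has $S_{t,j}(z)\ge-O(m^3\eta)$ for all $t,j$.
\end{lemma}

\begin{proof}
The size satisfies $\sigma(m)\le4G\,\sigma(m/G)+O(Gm)$, which gives the first claim.

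For the atom with indices $(aM+s,bM+h)$, let $z^{ab}$ be the atom with indices $(s,h)$ and set the other blocks to zero. Each $z^\Gamma$ is then an atom or zero. The second claim follows by induction and convexity.

We prove the third claim by induction, first for $\eta=0$. For $m=1$ it says $\gamma_0\ge0$. For $m=GM$, write $t=a_0M+t'$ and $j=b_0M+j'$ with $0\le t',j'<M$. By~\eqref{eq:link}, $S_{t,j}(z)=\sum_{a,b}D^{ab}$, where
\[
D^{ab}=\sum_{s:\,aM+s\le t}\big(\gamma^{ab}_s+(bM-j)\alpha^{ab}_s\big)+\sum_h(j-bM-h)^+\beta^{ab}_h .
\]
Using the two equations in the definition of $\mathcal B_M$, we get
\[
D^{ab}=\begin{cases}
\sum_h(bM+h-j)^+\beta^{ab}_h&\text{if }a<a_0,\\[2pt]
\sum_h(j-bM-h)^+\beta^{ab}_h&\text{if }a>a_0,\\[2pt]
\sum_{s\le t'}\big(\gamma^{ab}_s+(bM-j)\alpha^{ab}_s\big)&\text{if }a=a_0,\ b>b_0,\\[2pt]
\sum_{s>t'}\big((j-bM)\alpha^{ab}_s-\gamma^{ab}_s\big)&\text{if }a=a_0,\ b<b_0,\\[2pt]
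S_{t',j'}(z^{ab})&\text{if }a=a_0,\ b=b_0.
\end{cases}
\]
The first four expressions are nonnegative. For the fourth, this uses $j-bM\ge M$.

Let $\Gamma$ be the group of $(a_0,b_0)$. Any other block in $\Gamma$ has either $a<a_0$ and $b\ge b_0+2$, or $a>a_0$ and $b\le b_0-2$. In both cases
\[
D^{ab}\ge M\sum_h\beta_h^{ab}\ge\sum_h\max\{h,j'\}\beta^{ab}_h=\sum_s\gamma^{ab}_s+\sum_h(j'-h)^+\beta^{ab}_h\ge S_{t',j'}(z^{ab}).
\]
Summing over all blocks gives $S_{t,j}(z)\ge S_{t',j'}(z^\Gamma)\ge0$.

The inequality $S_{t,j}(z)\ge S_{t',j'}(z^\Gamma)$ was obtained by adding up $O(m^2)$ constraints with multipliers of magnitude $O(m)$. At an $\eta$-feasible point it therefore fails by at most $O(m^3\eta)$. The induction uses one system at each level, so the errors form a geometric series.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:shortfall}]
Pass $y$ through Batcher's sorting network~\cite{batcher}, which has $O(N\log^2N)$ comparators. As in~\cite{goemans}, a comparator with inputs $(a,b)$ and outputs $(a',b')$ is described by
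\[
a'+b'=a+b,\qquad a'\le a,\qquad a'\le b.
\]
Require the final outputs to satisfy $0\le x_1\le\dots\le x_N\le1$. The true sorted values are feasible. By convexity, no comparator decreases the sum of $(\lambda-\cdot)^+$ over its two wires. So at an $\eta$-feasible point,
\begin{equation}\label{eq:sort}
\sum_i(\lambda-x_i)^+\ge\sum_i(\lambda-y_i)^+-\poly(N)\eta\qquad\text{for every }\lambda.
\end{equation}

Let $G=2^{\lceil\sqrt{\log_2m_0}\rceil}$, and let $m=G^d$ be the least power of $G$ that is at least $m_0$. Then $m\le Gm_0$ and $d\le\lceil\sqrt{\log_2m_0}\rceil$. Index $\lambda$ and $g$ from $0$. Pad the lists by setting $\lambda_{-1}=x_0=0$, $\lambda_t=1$ for $q\le t<m$, and $x_i=1$ for $N<i\le m$. With $g_{-1}=0$, impose
\[
\alpha_s=\lambda_s-\lambda_{s-1},\qquad\beta_h=x_{h+1}-x_h,\qquad g_t=g_{t-1}+\gamma_t,\qquad(\alpha,\beta,\gamma)\in\mathcal Q_m .
\]
The size bound follows from Lemma~\ref{lem:cone}.

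(a) Let $x$ be $y$ in sorted order, and let $U$ be uniform on $(0,1)$. Put $s(U)=\min\{s:U\le\lambda_s\}$ and $h(U)=|\{i\ge1:x_i<U\}|$. Let $z$ be the expectation of the atom with indices $(s(U),h(U))$. It has the required $\alpha$ and $\beta$, it lies in $\mathcal Q_m$, and
\[
g_t=\int_0^{\lambda_t}h(U)\,dU=\sum_{i\le N}(\lambda_t-x_i)^+ .
\]

(b) Summation by parts gives $S_{t,j}(z)=g_t-\sum_{i=1}^j(\lambda_t-x_i)$. Since $x$ is sorted, the maximum of the last sum over $0\le j\le N$ is $\sum_{i\le N}(\lambda_t-x_i)^+$. Both statements hold up to $\poly(m)\eta$ at an $\eta$-feasible point. Now apply Lemma~\ref{lem:cone} and~\eqref{eq:sort}.
\end{proof}

\subsection{The algorithm (Lemma~\ref{lem:post}, Theorems~\ref{thm:main} and~\ref{thm:formulation})}

\begin{proof}[Proof of Lemma~\ref{lem:post}]
Let $b$ minimize $u_b$ subject to $p_b>0$, and let $a$ maximize $\ell_a$ subject to $p_a<1$. If $\ell_a\le u_b$, then $p$ is ex post valid. Otherwise move mass $\min\{p_b,1-p_a\}$ from $b$ to $a$ and repeat. Every feasible set that contains $b$ also contains $a$, so the value does not decrease.

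Since $u_a\ge\ell_a>u_b\ge\ell_b$, the quantity $u_b$ never decreases from one move to the next, and $\ell_a$ never increases. Every later receiver $a'$ thus has $\ell_{a'}>u_b\ge\ell_b$, so a donor never receives afterwards. Symmetrically, a receiver never donates afterwards. Each move empties a donor or fills a receiver, so there are at most $n$ moves. Each takes time $O(\log n)$ using two heaps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formulation}]
We use LP~\eqref{eq:LP}, adding the bounds $0\le v,P_j\le k$ and the bounds from Lemma~\ref{lem:shortfall}(a). The intervals $J_i$, the number $r^*$ and the classes are found in time $O(n\log n)$ by binary search and prefix sums. Each class lies in $O(\log^2k)$ sets $L_{D,e}$, and each $r$ lies in $D$ for $O(\log^2k)$ pairs $(D,e)$. Hence $\sum_{D,e}(|D|+|L_{D,e}|)=O(k\log^2k)$, and Lemma~\ref{lem:shortfall} gives the size bound.

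By Lemma~\ref{lem:threshold}(a), permuting a class preserves the family of feasible sets. By concavity, some optimal lottery is then constant on classes. For any $p$ equal to $y_c$ on class $c$, the $r\le k$ smallest entries on $C_r$ do not change if we keep only $w_c$ members of each class. So in Lemma~\ref{lem:threshold}(b) we may replace the sum over $C_r$ by
\[
\sum_{c:\,r\in J_c}w_c(\lambda-y_c)^+=\sum_{(D,e):\,r\in D}2^e\sum_{c\in L_{D,e}}(\lambda-y_c)^+,
\]
with the same maximizers $\lambda_r$. By Lemma~\ref{lem:shortfall}(a), the LP has a solution with $v=\OPT$.

Conversely, take an $\eta$-feasible point and set $p_i=y_c$ for $i$ in class $c$. Lemma~\ref{lem:shortfall}(b) and the same formula give $p(T)\ge v-\poly(n)\eta$ for every feasible $T$. Clipping $p$ to $[0,1]^n$ and greedily restoring its sum to $k$ moves it by $O(n\eta)$ in the $\ell_1$ norm. The case $\eta=0$ shows that the LP has value exactly $\OPT$.
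\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write every equation as two inequalities and give every inequality a slack variable. We obtain a program $\min\{c^\top x:Ax=b,\ x\ge0\}$ with independent rows and $N=\kappa^{1+o(1)}$ variables. All its data are bounded by $\poly(n)$, and every feasible point has $\|x\|_1\le R=\poly(n)$.

For such a program and $0<\delta\le1$, van den Brand~\cite{brand}, building on~\cite{cls}, deterministically finds $x\ge0$ with
\[
c^\top x\le\min+\,\delta\|c\|_\infty R,\qquad\|Ax-b\|_1\le\delta\Big(R\sum_{i,j}|A_{ij}|+\|b\|_1\Big)
\]
in time $O(N^{2.375}\log(N/\delta))$, using the classical bounds on matrix multiplication. Jiang, Kyng and Z\"ocklein~\cite{jkz} solve programs of this form to accuracy $\delta$ in expected time $N^{\omega+o(1)}\log(1/\delta)$. All scale parameters here are $\poly(n)$, so $\delta=\epsilon/\poly(n)$ suffices in either case. Theorem~\ref{thm:formulation} and Lemma~\ref{lem:post} complete the proof.
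\end{proof}

\subsection{Universality (Theorem~\ref{thm:universal})}

We may assume that $A$ has no zero row and that $|b_i|\le\sum_j|A_{ij}|$ for every $i$. Otherwise a row can be dropped, or $F(A,b)$ is visibly empty and any instance with $v_0=k+1$ and $\Phi=0$ will do.

\paragraph{Step 1: A chain of variables}
Substitute $x_j=6(\mu_j-\mu_{j-1})$. Then $F(A,b)$ corresponds bijectively to the solutions of
\[
\mu_0\le\dots\le\mu_{N+1},\qquad2\mu_0=1,\qquad3\mu_{N+1}=2,\qquad\sum_j6A_{ij}(\mu_j-\mu_{j-1})=b_i\quad\text{for all }i.
\]
A \emph{literal} is a variable $\mu$ or its complement $1-\mu$. Write $-\mu$ as $(1-\mu)-1$, and write coefficients as repeated terms. Each equation now says that a sum of $e$ literals equals an integer $B$, where $0\le B\le e$.

Give each occurrence of $\mu_j$ its own variable. Add two more variables $f_j,f_j'$ and the equation $f_j+(1-f_j')=1$. Order all the variables by increasing $j$, with the occurrences of $\mu_j$ between $f_j$ and $f'_j$. This forces them to equal $f_j$. We obtain a \emph{chain system}
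\[
m_1\le\dots\le m_V,\qquad V=O(s),
\]
together with equations in which every variable occurs exactly once. Its solutions lie in $[1/2,2/3]^V$ and correspond to $F(A,b)$ through $x_j=6(f_j-f_{j-1})$. An $\eta$-feasible point gives a $\poly(s)\eta$-feasible $x$.

\paragraph{Step 2: Copies and offsets}
Number the equations $1,2,\dots$; there are at most $V$. From equation $i$ make four \emph{rows} $(i,j)$, for $j\in\{0,1,2,3\}$. For even $j$, the row is the equation itself. For odd $j$, complement every literal and replace $B$ by $e-B$, which gives an equivalent equation.

If $m_v$ occurs in equation $i$, the \emph{copy} $\nu=(v,j)$ is its literal in row $(i,j)$. Its successor $\nu^+=(v,j+1\bmod4)$ is the complementary literal.

Put $W=8V+8$ and $\rho=1/(4(V+1)W)$. For a variable $m_v$ in equation $i$, let $o=4i$. Let $z=-vW$ if the copy $(v,0)$ is $m_v$, and $z=vW$ if it is $1-m_v$. Define two offsets for each copy:
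\[
\begin{array}{c|cccc}
j&0&1&2&3\\\hline
\xi_{(v,j)}/\rho&o&o+1&o+3&o+2\\
\zeta_{(v,j)}/\rho&z&-z-o&z-1&-z-o-2
\end{array}
\]
All offsets have magnitude below $1/4$. Since $o+3<W/2$, the table gives the following.
\begin{enumerate}[label=(O\arabic*),leftmargin=*]
\item Two copies have the same $\xi$ exactly when they are in the same row.
\item The numbers $\zeta_\nu$ are distinct. In order of increasing $\zeta$, the copies have literals $m_V,\dots,m_1,1-m_1,\dots,1-m_V$, each appearing twice in succession.
\item $\zeta_\nu+\xi_\nu=-\zeta_{\nu^+}$.
\end{enumerate}
For a solution of the chain system, let $a_\nu\in[1/3,2/3]$ be the value of copy $\nu$. Then $a_\nu+a_{\nu^+}=1$, and $a_\nu$ is nonincreasing in $\zeta_\nu$ by (O2).

\paragraph{Step 3: The instance}
Each proposal has nominal endpoints $\ell<u$ and a \emph{switch point} $c\in[\ell,u]$, all multiples of $\rho$. The table also lists its intended probability $p^*$. Only this last column depends on a solution.
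\[
\begin{array}{llll}
\toprule
\text{Proposals}&[\ell,u]&c&p^*\\\midrule
X_\nu\ \text{(one for each copy)}&[-1-\zeta_\nu,\ 4+\zeta_\nu]&3&1-a_\nu/2\\
Y_\nu\ \text{(two for each copy)}&[-2-\xi_\nu,\ 6-\zeta_{\nu^+}]&4+\zeta_\nu&1-a_\nu/4\\
Z_\nu\ \text{(four for each copy)}&[-1-\zeta_{\nu^+},\ 7]&6-\zeta_{\nu^+}&1-a_\nu/8\\
\text{pinned at }\tau<0&[-7,\tau]&-7&0\\
\text{pinned at }\tau>0&[\tau,7]&7&1\\
\text{neutral}&[-7,7]\text{ or }[-3,3]&\text{see below}&1/2\\\bottomrule
\end{array}
\]
By (O3), the proposals in $X_\nu,Y_\nu,Z_\nu$ satisfy $c=\ell+u$.

Call $t\in(-7,7)$ \emph{generic} if it is not a multiple of $\rho$. For generic $t$ define
\[
T_t=\{i:\ t<\ell_i\ \text{ or }\ c_i<t<u_i\}.
\]
As $t$ increases, a proposal leaves $T_t$ at $\ell$, enters at $c$, and leaves at $u$. We create pinned and neutral proposals as prescribed by the following list of events. A neutral proposal that enters at $t$ has $c=t$, and a pinned proposal that leaves at $t$ is pinned at $t$.
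\[
\begin{array}{llll}
\toprule
&\text{Position }t&\text{Entering}&\text{Leaving}\\\midrule
\text{(E1)}&-2-\xi,\text{ for each row}&4e-B\text{ neutral}&Y_\nu\text{ for all }\nu\text{ in the row},\ 2e-B\text{ pinned}\\
\text{(E2)}&-1-\zeta_{\nu^+}&9\text{ neutral}&X_{\nu^+},\ Z_\nu,\ 4\text{ pinned}\\
\text{(E3)}&3&\text{all }4V\text{ proposals }X_\nu&2V\text{ short neutral},\ 2V\text{ pinned}\\
\text{(E4)}&4+\zeta_\nu&Y_\nu&X_\nu,\ 1\text{ pinned}\\
\text{(E5)}&6-\zeta_{\nu^+}&Z_\nu&Y_\nu,\ 2\text{ pinned}\\\bottomrule
\end{array}
\]
In (E1), $e$ is the number of literals in the row and $B$ is its right-hand side.

Next, for each proposal created so far, add a \emph{mirror image} with interval $[-u,-\ell]$, switch point $-c$ and intended probability $1-p^*$. Among the at least $36V$ mirror pairs of neutral proposals, choose $V$ pairs and give them the interval $[-3,3]$. These are the \emph{short} neutral proposals of (E3). The other neutral proposals have interval $[-7,7]$. In total $n=O(V)$, and we set $k=n/2$.

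The actual interval of a proposal is $[\ell+\rho/3,\,u-\rho/3]$, but we continue to write $\ell,u$ for the nominal endpoints. By~\eqref{eq:feasible}, a set of size $k$ is feasible if and only if, for some generic $t$,
\begin{equation}\label{eq:generic}
\text{it contains every proposal with }\ell>t\text{ and no proposal with }u<t.
\end{equation}

The listed events and their mirror images are the only changes to $T_t$, and they occur at distinct positions by (O1) and (O2). At each event, equally many proposals enter and leave, so $|T_t|$ is constant. A proposal lies in $T_t$ exactly when its mirror image does not lie in $T_{-t}$. Hence $|T_t|=k$, and every $T_t$ is feasible.

\paragraph{Step 4: An upper bound}
Let $\bar\imath=i$ if $i$ is neutral, and let $\bar\imath$ be the mirror image of $i$ otherwise. This involution reflects every interval. For a lottery $p$ define
\[
\hat p_i=\tfrac12(p_i+1-p_{\bar\imath}).
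\]
By reflection symmetry and concavity, $\hat p$ is a lottery with $\val(\hat p)\ge\val(p)$. It equals $1/2$ on neutral proposals.

Choose $t$ uniformly from $(-7,7)$. Then
\[
\Pr[i\in T_t]=\frac12+\frac{\ell_i+u_i-c_i}{14}.
\]
The last numerator is $0$ for $X_\nu,Y_\nu,Z_\nu$ and their mirror images. It is $\tau_i$ for a proposal pinned at $\tau_i$. It is $-c_i$ for a neutral proposal, and these terms cancel in mirror pairs. Setting $v_0=k/2+\frac1{14}\sum_{\tau_i>0}\tau_i$, we get
\begin{equation}\label{eq:mean}
\E\,\hat p(T_t)=v_0-\frac1{14}\sum_{i\text{ pinned}}|\tau_i|\,|\hat p_i-p_i^*| .
\end{equation}
Since $\val(p)\le\E\,\hat p(T_t)$, this shows that $\OPT\le v_0$.

\paragraph{Step 5: From solutions to lotteries}
Take a solution of the chain system. By mirror symmetry, $p^*$ is a lottery and $\hat{p}^*=p^*$. The mass entering equals the mass leaving at every event:
\begin{align*}
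\text{(E1)}&&(4e-B)/2&=\textstyle\sum_{\nu\text{ in the row}}2(1-a_\nu/4),\\
\text{(E2)}&&9/2&=(1-a_{\nu^+}/2)+4(1-a_\nu/8),\\
\text{(E3)}&&\textstyle\sum_\nu(1-a_\nu/2)&=V+2V,\\
\text{(E4)}&&2(1-a_\nu/4)&=(1-a_\nu/2)+1,\\
\text{(E5)}&&4(1-a_\nu/8)&=2(1-a_\nu/4)+2.
\end{align*}
Here (E1) is the row equation, and (E2) and (E3) follow from $a_\nu+a_{\nu^+}=1$. The mirrored events balance as well, because both counts and masses balance at the original events. So $p^*(T_t)$ is constant, and it equals $v_0$ by~\eqref{eq:mean}.

We next check that $c_i<c_j$ implies $p^*_i\le p^*_j$. Neutral proposals have $|c|<3$ and $p^*=1/2$. In order of increasing $c$ they are followed by the $X$, $Y$ and $Z$ proposals, with $p^*$ in $[2/3,5/6]$, $[5/6,11/12]$ and $[11/12,23/24]$ respectively, and then by pinned proposals with $p^*=1$. Within the $Y$ proposals the claim holds because $a_\nu$ is nonincreasing in $\zeta_\nu$. Within the $Z$ proposals it holds because $a_\nu=1-a_{\nu^+}$ is nonincreasing in $6-\zeta_{\nu^+}$. The mirror images are symmetric.

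Now let $T$ be feasible, and choose $t$ as in~\eqref{eq:generic}. The sets $T$ and $T_t$ have the same size and differ only on proposals with $\ell<t<u$. Among these, $T_t$ takes the ones with $c<t$, which have the smallest probabilities. Hence $p^*(T)\ge p^*(T_t)=v_0$, and $\val(p^*)=v_0$.

\paragraph{Step 6: From lotteries to solutions}
Suppose that $\val(p)\ge v_0-\epsilon$. Write $\approx$ for equality up to $O(\epsilon/\rho)$. We have $\hat p(T_t)\ge v_0-\epsilon$ for all generic $t$. Each cell between consecutive multiples of $\rho$ has probability $\rho/14$, and $|\tau_i|\ge1/2$. So~\eqref{eq:mean} gives
\begin{equation}\label{eq:tight}
\hat p(T_t)\le v_0-\epsilon+14\epsilon/\rho\quad\text{for all generic }t,\qquad\sum_{i\text{ pinned}}|\hat p_i-p_i^*|\le28\epsilon .
\end{equation}
In particular, the $\hat p$-masses entering and leaving at each event agree up to $O(\epsilon/\rho)$. Now \emph{define}
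\[
a_\nu=4-2\hat p(Y_\nu)=2-\sum_{i\in Y_\nu}(p_i-p_{\bar\imath}).
\]
Events (E4) and (E5) give $\hat p(X_\nu)\approx1-a_\nu/2$ and $\hat p(Z_\nu)\approx4-a_\nu/2$. Event (E2) then gives $a_\nu+a_{\nu^+}\approx1$. Event (E1) gives $\sum_{\nu\text{ in the row}}a_\nu\approx B$ for every row.

Suppose that $\zeta_\nu<\zeta_{\nu'}$, and take a generic $t$ between $4+\zeta_\nu$ and $4+\zeta_{\nu'}$. Then $T_t$ contains $Y_\nu$ and avoids $Y_{\nu'}$, and the intervals of both contain $t$. Replacing $Y_\nu$ by $Y_{\nu'}$ therefore gives a feasible set, whose mass is at least $v_0-\epsilon$. By~\eqref{eq:tight}, $\hat p(Y_{\nu'})\ge\hat p(Y_\nu)-14\epsilon/\rho$. That is, $a_{\nu'}\le a_\nu+28\epsilon/\rho$.

Set $m_v=a_\nu$, where $\nu\in\{(v,0),(v,1)\}$ is the copy whose literal is $m_v$. The last inequality and (O2) give the chain inequalities up to $O(\epsilon/\rho)$. The rows $(i,0)$ and the relations $a_\nu+a_{\nu^+}\approx1$ give the equations up to $O(V\epsilon/\rho)$.

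Let $\Phi(p)$ be the resulting vector $x$, with $x_j=6(f_j-f_{j-1})$. Since $1/\rho=O(s^2)$, part (b) follows. Applied to $p^*$, the map $\Phi$ returns the solution from which $p^*$ was built. Parts (a) and (c) now follow from Steps 4 and 5 and the case $\epsilon=0$ of part (b).\qed

\subsection{Consequences (Theorem~\ref{thm:equiv}, Corollary~\ref{cor:exact} and Proposition~\ref{prop:low})}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
Theorem~\ref{thm:formulation} with $L=O(\log(n/\epsilon))$ shows that (i) implies (ii). Clearly (ii) implies (iii).

Assume (iii), and take an $(N,L)$-program. Let $\tau$ be a multiple of $2^{-L-1}$ with $|\tau|\le N2^{2L}+1$. Add the constraint $c^\top x\ge\tau$, clear denominators and add slack variables. This gives a system $A'x=b'$, $x\ge0$ of size $O(N)$. Its data and the coordinates of its solutions are less than $2^K$ in magnitude, where $K=O(L+\log N)$ and $2^K\ge N$.

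Make the system homogeneous with a variable $x_0=1$. For a suitable $K'=O(K)$, introduce variables $y_{i,e}$ representing $2^{e-K'}x_i$, where $0\le e\le K$ for $i\ge1$ and $0\le e\le K'-2$ for $i=0$. They are tied together by
\[
y_{i,e+1}=2y_{i,e},\qquad4y_{0,K'-2}=1.
\]
The $y_{0,e}$ sum to less than $1/2$. We choose $K'\ge K+2$ large enough that the other variables sum to at most $1/2$ in every solution. Expanding coefficients in binary turns each equation of $A'x=b'$ into an equation in the $y_{i,e}$ with coefficients $\pm1$. The result has the form $F(\cdot,\cdot)$ and unary size $O(NK)$. An $\eta$-feasible $y$ gives a $2^{O(K)}\eta$-feasible point $x_i=2^{K'}y_{i,0}$.

Apply Theorem~\ref{thm:universal}, run the algorithm in (iii) with $\epsilon=2^{-CK}$ for a large constant $C$, and recover $x$. Say that $\tau$ \emph{passes} if $x$ is $2^{-L-1}$-feasible for the program with the added constraint. This can be checked directly, and every $\tau$ not exceeding the optimum passes.

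Start a binary search between $-N2^{2L}$, which passes, and $N2^{2L}+1$, which exceeds the optimum. After $O(K)$ rounds it finds a passing $\tau$ such that $\tau+2^{-L-1}$ exceeds the optimum. The corresponding $x$ solves the program. The total time is $(NK)^{\theta+o(1)}K^{O(1)}=N^{\theta+o(1)}L^{O(1)}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
(a) Apply Theorem~\ref{thm:universal} to the equations $2x_1=1$ and $2x_{j+1}=x_j$ for $j<N$. Then $n=\Theta(N)$, and every optimal lottery has $\Phi(p)_j=2^{-j}$. By Step 6, $\Phi(p)_j$ is an integer combination of eight coordinates of $p$. So one of these coordinates has a denominator divisible by $2^j$. Each coordinate is used for at most two values of $j$. The denominators therefore have at least $\frac12\sum_{j\le N}j=\Omega(n^2)$ bits in total.

(b) The problem is in P by Theorem~\ref{thm:formulation}. For hardness we use the usual encoding of the circuit value problem by linear constraints (see~\cite{dlr} for the P-hardness of linear programming). Take variables in $[0,1]$, and fix the inputs to their values and the output to $1$. Encode negation by $y=1-x$, and conjunction by $y\le x$, $y\le x'$, $y\ge x+x'-1$. This system is feasible exactly when the circuit accepts, and all slacks then lie in $[0,1]$. Add the slacks as variables, and divide every variable by the total number of variables. We obtain a system $F(A,b)$ of polynomial unary size. The construction of Theorem~\ref{thm:universal} uses only counting and arithmetic on $O(\log s)$-bit numbers, so it runs in logarithmic space.
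\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:low}]
Assume $k=\kappa$ and let $\Delta=\lfloor\delta k/2\rfloor$. If $\Delta=0$, then $k<2/\delta$ and Theorem~\ref{thm:main} applies. Otherwise restrict the adversary to the $O(1/\delta)$ indices $r\le r^*$ with $r\equiv1\pmod\Delta$.

Given a feasible set $T=H_r\cup X$, let $r'\le r$ be the largest retained index. The set $X\setminus H_{r'}$ lies in $C_{r'}$ and has at least $r'$ elements. Adding $r'$ of them to $H_{r'}$ gives a retained set $T'$ with $|T'\setminus T|\le\Delta$. So the restriction raises the value of any lottery by at most $\Delta$.

As $r$ increases, a proposal is first in $H_r$, then in $C_r$, and then in neither, where any of these phases may be empty. The retained indices therefore distinguish only $O(\delta^{-2})$ classes of proposals, and by concavity we may take $p$ constant on each class. With one auxiliary variable for each class and retained index, the formula of Lemma~\ref{lem:threshold}(b) becomes an LP of size $O(\delta^{-3})$. Solve it to within $\delta k/2$ as in the proof of Theorem~\ref{thm:main}, and apply Lemma~\ref{lem:post}.
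\end{proof}

\end{document}
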